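# Rephase-Invariant Observables and All Types of CP Violation in Cascades of the $B^0$-, $D^0$- and $K^0$-Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the rephase-invariant description of CP violation from one neutral meson to arbitrary cascades and prove that the resulting classification is complete. In a decay chain of any length, every CP-odd phase is a product of phases containing at most two mixings. Decays with several oscillating daughters add exactly one more type, triple mixing. For nonzero mass and width differences, the time-dependent rates determine all invariants up to the signs of the mass differences. A wrong choice of signs is excluded if and only if some decay matrix has a partial transpose that is not positive.

---

A neutral meson can violate CP through its mixing, through its decay amplitudes, or through the interference of the two. Palmer and Wu [1] expressed these three types in terms of seven rephase-invariant observables, which can be extracted from the time-dependent rates into a pair of conjugate final states. More types appear when one oscillating meson is produced in the decay of another particle. Azimov [2] and Kayser and Stodolsky [3] studied successive $B$ and $K$ oscillations, and showed that they remove sign ambiguities. Azimov [4] extended this to general $D\to KX$ amplitudes with $X$ a CP eigenstate. Meca and Silva [5] and Amorim, Santos and Silva [6] found a fourth type, from the interference of production and mixing. A related effect in charm decays was found in [7].

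More recently, Shen, Song and Qin [8] identified double-mixing CP violation as a further type, although the parameters of [6] had been found sufficient for the general two-step cascade. Three-step chains $B\to D\to K$ have been proposed [9], and the invariants of one species have been recast geometrically [10]. To our knowledge, it has not been shown where the list of types ends, or exactly what the rates of general cascades leave undetermined. In this note we answer both questions, for any number of steps and of oscillating daughters. We first construct the observables and classify CP violation. We then turn to the time evolution, apply the results to several scenarios, and examine a decay with triple mixing.

Let $M_i^0$, $i=1,\dots,n$, be the oscillating species; in nature $n=4$. We assume CPT invariance and the Weisskopf–Wigner approximation. The mass eigenstates of each species are

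$$
M_{1,2}=p|M^0\rangle\pm q|\bar M^0\rangle ,\qquad \frac qp=\sqrt{\frac{H_{21}}{H_{12}}}=\rho\,u,\qquad \rho>0,\quad |u|=1 . \tag{1}
$$

A *channel* $c$ is one decay step. It is specified by the parent, a definite state $X$ of the non-oscillating products, and a list of oscillating daughters labelled by their momenta. Its *legs* are these daughters, together with the parent if the parent oscillates. We consider any finite set of channels that contains the CP conjugate $\bar c$ of each of its members. Different channels do not interfere.

A leg $\ell$ of species $i(\ell)$ carries the index $s_\ell=+1$ for an outgoing $M^0$ or an incoming $\bar M^0$, and $s_\ell=-1$ otherwise. A channel with $k$ legs therefore has $2^k$ amplitudes $T_c(s)$. For $M\to f$ one has $k=1$, with $T(-)=g$ and $T(+)=h$ in the notation of [1]. The decay $B\to J/\psi K$ has two legs, and $B\to DK$ has three.

Rephase $|M_i^0\rangle$ by $e^{i\alpha_i}$, $|\bar M_i^0\rangle$ by $e^{-i\alpha_i}$, and all other states arbitrarily. Then

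$$
u_i\to e^{2i\alpha_i}u_i,\qquad T_c(s)\to e^{i\beta_c}e^{-is\cdot\alpha}\,T_c(s),\qquad s\cdot\alpha\equiv\sum_\ell s_\ell\,\alpha_{i(\ell)} . \tag{2}
$$

The numbers $\rho_i$ and the *decay matrices*

$$
W_c(s,s')=T_c(s)\,T_c(s')^*\prod_\ell u_{i(\ell)}^{(s_\ell-s'_\ell)/2} \tag{3}
$$

are thus invariant. They form a complete set, because in the convention $u_i=1$ one has $W_c=T_cT_c^\dagger$, which fixes $T_c$ up to a phase. For $k=1$ they reproduce the observables of [1]:

$$
a_\epsilon=\frac{1-\rho^2}{1+\rho^2},\qquad a_{\epsilon'}=\frac{W(-,-)-W(+,+)}{{\rm Tr}\,W},\qquad a_{\epsilon+\epsilon'}=-\frac{4\rho\;{\rm Im}\,W(+,-)}{(1+\rho^2)\,{\rm Tr}\,W}. \tag{4}
$$

A pair $c\ne\bar c$ whose $k$ legs belong to different species has $2^{k+2}-2+k$ independent invariants, including the overall rate and the $\rho_i$. The seven quantities for $k=1$ become 16 for $k=2$ and 33 for $k=3$.

We call the channels defined so far *exclusive*. If $X$ is not fully observed, $W_c$ is summed over the unobserved states and can be any positive semidefinite matrix. Such a channel is *inclusive*. In the language of quantum information, $W_c$ is the Choi matrix of the step [11].

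We now classify CP violation in the exclusive amplitudes. As usual [6,12], CP is conserved if there are phases $\xi_i$ and $\chi_c$ such that

$$
H^{(i)}_{21}=e^{2i\xi_i}H^{(i)}_{12},\qquad T_{\bar c}(-s)=\eta_c\,e^{i\chi_c}e^{is\cdot\xi}\,T_c(s). \tag{5}
$$

For $c\neq\bar c$ the phase $\chi_c=-\chi_{\bar c}$ is free and we set $\eta_c=1$. For $c=\bar c$ one has $\chi_c=0$, and $\eta_c=\pm1$ is the known CP parity, including orbital factors.

To treat the phases in (5), take one channel from each conjugate pair and define

$$
w_i=u_i^2,\qquad w_{c,s}=\text{the phase factor of }\ \frac{T_{\bar c}(-s)}{\eta_c\,T_c(s)} , \tag{6}
$$

whenever both amplitudes are nonzero. Let the index $a$ run over all these factors, and put $\theta=(\xi,\chi)$. The phase part of (5) is a system

$$
e^{iv_a\cdot\theta}=w_a \tag{7}
$$

with integer vectors $v_a$. By (2), a rephasing multiplies each $w_a$ by $e^{iv_a\cdot\theta'}$, with a common and arbitrary $\theta'$. The rephase-invariant CP-odd phases are therefore

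$$
I=\prod_a w_a^{\,n_a},\qquad n_a\in\mathbb Z,\qquad \sum_a n_av_a=0 . \tag{8}
$$

Any subsystem of (7) is solvable if and only if all the $I$ built from it equal one. Necessity is clear. Conversely, if they all equal one, the map $\sum n_av_a\mapsto\prod w_a^{n_a}$ is a well-defined character of the lattice spanned by the $v_a$. It extends to the whole integer lattice, and the extension is a solution $\theta$.

The *order* of $I$ is the number of species whose mixing factor $w_i$ has a nonzero exponent. Every violation of (5) is then of at least one of three kinds:

i) indirect, $\rho_i\ne1$;

ii) direct, $|T_{\bar c}(-s)|\neq|T_c(s)|$;

iii) a phase $I\ne1$, of order $0,1,2,\dots$.

The interference type of [1] and the fourth type of [5,6] have order one. Double mixing has order two. Invariants of higher order are easily formed by multiplication, so the question is which orders cannot be factorized.

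**Result 1.** *Every invariant (8) is a product of invariants of order at most $r$, with the following values of $r$.*

*(a) $r=1$ if each species has a channel containing two factors $w_{c,s}$ and $w_{c,s'}$ for which $s$ and $s'$ differ in exactly one leg, belonging to that species.*

*(b) $r=2$ if each channel has at most two legs. The number of species and the length of the chains are arbitrary.*

*(c) $r=3$ for the species $B_s,B_d,D,K$ with arbitrary channels, provided the parents are lighter than $m_{B_s}+m_{B_d}$.*

*In (b) and (c) the factors can be built from the $w_a$ that occur in the given invariant. The bounds $r=2$ and $r=3$ are attained.*

The mass condition in (c) holds for every known weakly decaying hadron and for the $\Upsilon(4S)$.

*Proof.* Call a set $S$ of species *obstructed* if the decay equations in (7), together with the mixing equations of the species in $S$, have no solution. It is enough to show that, for arbitrary values of the $w_a$, a minimal obstructed set has at most $r$ elements.

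To see this, let $L_r$ be the lattice generated by the exponent vectors of the invariants of order at most $r$. Suppose the exponent vector of some invariant is not in $L_r$. Characters separate the points of a finitely generated abelian group, so one can choose the $w_a$ to make this invariant different from one while all those in $L_r$ equal one. Then (7) is unsolvable, although no set of at most $r$ species is obstructed.

Next we eliminate the $\chi_c$. The decay equations become

$$
e^{i(s-s')\cdot\xi}=\frac{w_{c,s}}{w_{c,s'}}\quad(c\ne\bar c),\qquad\qquad e^{is\cdot\xi}=w_{c,s}\quad(c=\bar c). \tag{9}
$$

Let $S$ be a nonempty minimal obstructed set. For each $j\in S$ choose a solution $\xi^{(j)}$ of (9) and of the mixing equations of $S\setminus\{j\}$.

(a) The quotient of the equations for $s$ and $s'$ shows that (9) alone fixes every $e^{2i\xi_i}$. Suppose $S$ contains two species $j$ and $l$. Since $\xi^{(l)}$ satisfies the mixing equation of $j$, so does $\xi^{(j)}$. Then $S$ is not obstructed, a contradiction.

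(b) With at most two legs, every equation that involves $\xi$ has one of the forms

$$
\xi_i\equiv\omega,\qquad \xi_i\equiv\omega\pm\xi_j\qquad(\text{mod }\pi\ \text{ or mod }2\pi), \tag{10}
$$

where $\omega$ is a constant and $i=j$ is allowed. Define a function $m(x,y,z)$ of three angles mod $2\pi$:

- If two arguments are equal, $m$ is their common value.
- Otherwise, if two are congruent mod $\pi$, $m$ is the first of these two.
- Otherwise $m=x$.

The second rule is unambiguous, since three distinct angles cannot all be congruent mod $\pi$. The maps $x\mapsto\omega\pm x$ preserve both equality and congruence mod $\pi$, so

$$
m(\omega\pm x,\ \omega\pm y,\ \omega\pm z)=\omega\pm m(x,y,z).
$$

Moreover, the class of $m$ mod $\pi$ is the repeated class among the arguments if there is one, and the class of $x$ if there is none. This rule depends only on the three classes, and it also commutes with $x\mapsto\omega\pm x$. Hence $m$, applied component by component to three solutions of an equation (10), gives another solution.

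Now suppose $S$ contains three species $j,l,l'$, and put $\xi=m(\xi^{(j)},\xi^{(l)},\xi^{(l')})$. This solves (9). A mixing equation of $S$ fixes one $\xi_i$ mod $\pi$, and at least two of the three arguments satisfy it. So $\xi$ satisfies it as well, and $S$ is not obstructed, a contradiction. The use of a majority function in this way goes back to Baker and Pixley [13].

(c) By energy conservation, a channel containing a $B_s$ has exactly one $B_s$ leg and lacks at least one other species. Indeed, a $B_s$ daughter cannot be accompanied by another $B_s$ or by a $B_d$, and a $B_s$ parent cannot decay to $B_dK$.

Suppose $S$ contains all four species. If no equation (9) involves $\xi_{B_s}$, this component of $\xi^{(B_s)}$ can be changed to satisfy the remaining mixing equation, a contradiction. Otherwise take an equation that involves it, and a species $j$ absent from its channel. Square the equation if $c=\bar c$. It then gives $e^{2i\xi_{B_s}}$ as a constant times integer powers of $e^{2i\xi_i}$ for the two species other than $B_s$ and $j$. The solutions $\xi^{(B_s)}$ and $\xi^{(j)}$ obey both of these mixing equations, so they have the same $e^{2i\xi_{B_s}}$. Thus $\xi^{(B_s)}$ also obeys the $B_s$ mixing equation, again a contradiction.

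The proofs of (b) and (c) apply to any subset of the $w_a$, which gives the statement about the factors.

Finally, take a self-conjugate channel whose $k$ legs belong to different species and whose only nonzero amplitudes are $A=T(-,\dots,-)$ and $\bar A=T(+,\dots,+)$. Let the daughters decay semileptonically. Each semileptonic factor has its own free $\chi_c$ and cannot enter (8). Every invariant is then a power of the phase factor of $\Lambda^2$, where

$$
\Lambda=\frac{\bar A}{A}\,\prod_{\ell=1}^k\Big(\frac qp\Big)_{i(\ell)} . \tag{11}
$$

This has order $k$ and cannot be factorized into lower orders. The case $k=2$ is the decay $B_s\to\rho^0\bar K^0$ of [8]. The case $k=3$ is given by the Cabibbo-favored amplitudes of $B_s\to\bar D^0\bar K^0$. ∎

Part (a) reconciles [6] with [8]. Invariants of order at most one suffice when no amplitude vanishes, or when a decay to a CP eigenstate is included for every species. Higher orders are irreducible only in sets of processes restricted by selection rules. Part (b) shows that double mixing is the last type for chains. In particular, the three oscillations in $B\to D\to K$ give nothing new. Table 1 lists all the types.

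We next ask what can be measured. A *cascade* is a tree of channels in which each oscillating daughter propagates for some proper time and then decays through another channel. Its first particle either does not oscillate or is tagged as $M^0$ or $\bar M^0$ at $t=0$. In the convention $u=1$, propagation is described by

$$
U(t)=e_1(t)\,\Pi_1+e_2(t)\,\Pi_2,\qquad e_a(t)=e^{-im_at-\Gamma_at/2},\qquad \Pi_{1,2}=\frac12\begin{pmatrix}1&\pm1/\rho\\ \pm\rho&1\end{pmatrix}. \tag{12}
$$

The rate of a cascade is the contraction of its matrices $W_c$ with one factor $U\otimes U^*$ for each meson line.

Unless stated otherwise, we assume the following for each species:

- $\Delta m=m_2-m_1$ and $\Delta\Gamma=\Gamma_2-\Gamma_1$ are nonzero.
- The meson can be tagged in both flavors.
- It has an exclusive *reference* channel, without oscillating daughters, for which $g\pm\rho h\neq0$. A semileptonic decay will do.

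We label the eigenstates by $\Delta\Gamma>0$, which fixes the sign of $u$ and makes the sign of $\Delta m$ physical. For a set $F$ of species, let $W^{T_F}$ be the partial transpose that exchanges $s_\ell$ and $s'_\ell$ on all legs whose species is in $F$.

**Result 2.** *A second set of parameters gives the same rate for every cascade at all times if and only if it has the same widths and the same $\rho_i$ and, for some $F$,*

$$
\Delta m_i'=\begin{cases}-\Delta m_i,& i\in F,\\ \ \ \,\Delta m_i,& i\notin F,\end{cases}\qquad\qquad W'_c=W_c^{T_F}\ \text{ for all }c . \tag{13}
$$

*Hence the reversal of the signs in $F$ is a physical solution if and only if every $W_c^{T_F}$ is positive semidefinite.*

*Proof.* The $\Pi_a$ are real, so reversing $\Delta m$ turns $U$ into $U^*$ up to a phase. On each line of that species, this exchanges the indices of the amplitude with those of its complex conjugate. Partial transposition of the adjacent decay matrices undoes the exchange. At a tagged initial state the two indices are equal, so nothing changes there. Thus (13) preserves all rates.

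It also preserves the unitarity relation $i(H-H^\dagger)=\sum T^\dagger T$. Both sides are transposed if the parent is in $F$, and transposing a daughter leg does not affect the sum over its flavor.

For the converse, consider first the two tagged rates into a reference channel:

$$
R_{M^0}=\tfrac14\big|e_1(g+\rho h)+e_2(g-\rho h)\big|^2,\qquad R_{\bar M^0}=\tfrac1{4\rho^2}\big|e_1(g+\rho h)-e_2(g-\rho h)\big|^2 . \tag{14}
$$

They contain the four functions $e_ae_b^*$ with nonzero coefficients. The exponents are $-\Gamma_1$, $-\Gamma_2$ and $-\Gamma\pm i\Delta m$, with $\Gamma$ the mean width. They are distinct, so the four functions are linearly independent. The rates therefore fix $\Gamma_1$, $\Gamma_2$ and $|\Delta m|$. The ratio of the coefficients of $e^{-\Gamma_1t}$ fixes $\rho$.

Let $F$ be the set of species for which the two signs of $\Delta m$ differ, and apply (13) to the second set of parameters. The two sets now have the same $U(t)$, up to a phase, and the same rates. It remains to show that they have the same $W_c$.

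Tag the parent of $c$ as $M^0$ if it oscillates, and let every daughter decay through its reference channel. By (12), a parent leg is contracted with $\frac12\sum_ae_a\,(1,\pm\rho)$. A daughter leg is contracted with $\frac12\sum_ae_a\,(g\pm\rho h)(1,\pm1/\rho)$. Here the upper sign belongs to $a=1$. In each case the two vectors are linearly independent. The rate is therefore

$$
R=\sum_{a,b\in\{1,2\}^k}\big(BW_cB^\dagger\big)_{ab}\ \prod_{\ell=1}^k e_{a_\ell}(t_\ell)\,e_{b_\ell}(t_\ell)^* , \tag{15}
$$

where $B$ is a tensor product of invertible $2\times2$ matrices. The $4^k$ products in (15) are linearly independent, so $R$ and $B$ determine $W_c$.

For a channel without oscillating daughters, $B$ depends only on $\rho$. The two sets thus have the same reference channels. They then have the same $B$ for every $c$, and hence the same $W_c$. ∎

The same argument shows which CP violation is visible in rate asymmetries.

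**Result 3.** *Every cascade has the same rate as its CP conjugate, at all times, if and only if*

$$
\rho_i=1,\qquad W_{\bar c}(-s,-s')=W_c(s,s')\qquad\text{for all } i,c . \tag{16}
$$

*Suppose (16) holds and the channels are exclusive. In the convention $q/p=1$, each nonzero self-conjugate channel then satisfies $T_c(-s)=\kappa_cT_c(s)$ with $\kappa_c=\pm1$. CP is violated if and only if there is a set of at most $n+1$ such channels in which every species occurs on an even number of legs and $\prod_c\eta_c\kappa_c=-1$.*

*Proof.* Reverse all flavor indices in the conjugate cascade. Its rate becomes that of the original cascade with $\rho_i\to1/\rho_i$ and $W_c(s,s')\to W_{\bar c}(-s,-s')$, while the masses and widths are unchanged. Result 2, with $F$ empty, gives (16).

For exclusive channels, (16) says that $T_{\bar c}(-s)$ and $T_c(s)$ differ by a phase independent of $s$. If $c\ne\bar c$, this phase is absorbed in $\chi_c$. If $c=\bar c$, applying the relation twice shows that the phase is a sign $\kappa_c$.

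With $q/p=1$, the mixing equations require $\zeta_i\equiv e^{i\xi_i}=\pm1$. The conditions (5) then reduce to $\prod_\ell\zeta_{i(\ell)}=\eta_c\kappa_c$ for the self-conjugate channels. This is a linear system over the field with two elements, in $n$ unknowns. It is inconsistent exactly when some of its equations add up to $0=1$. The augmented rows span a space of dimension at most $n+1$, so at most $n+1$ equations are needed. ∎

The simplest case of this sign obstruction is familiar [12]: each mass eigenstate decays to its own CP-even final state. All the asymmetries of [1] then vanish, although CP is violated. Result 3 shows that such signs are the only CP violation that escapes every cascade asymmetry.

We now apply Result 2 to four scenarios.

i) *Exclusive channels.* Write the Schmidt decomposition $T_c=\sum_\alpha\lambda_\alpha\,x_\alpha\otimes y_\alpha$ between the legs in $F$ and the remaining legs. The partial transpose has the eigenvalues $\lambda_\alpha^2$ and $\pm\lambda_\alpha\lambda_\beta$ for $\alpha<\beta$. So $F$ is allowed exactly when every $T_c$ factorizes across this division.

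A tensor that factorizes across two divisions also factorizes across their common refinement. The allowed sets $F$ are therefore the unions of the blocks of a partition of the species. If there are $N$ blocks, there are exactly $2^N$ solutions.

The amplitude matrices of $B_d\to J/\psi K$, $B_s\to J/\psi K$ and $D\to K\pi^0$ are nonsingular. They join the four species into one block and reduce sixteen solutions to two, in agreement with [2–4]. Channels whose legs all belong to one species, such as $B^+\to DK^+$ or $\Upsilon(4S)\to B\bar B$, never help. Since full transposition preserves positivity, no cascade can remove the last sign. That requires outside information, such as kaon regeneration.

ii) *An inclusive channel with two legs of different species.* For two qubits, the partial transpose fails to be positive exactly when the state is entangled [14], and exactly when the determinant of the partial transpose is negative [15]. The channel thus fixes the relative sign of the two mass differences if and only if $W_c$ is entangled. A $2\times2$ minor gives the simple sufficient condition

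$$
|W(++,--)|^2>W(+-,+-)\;W(-+,-+). \tag{17}
$$

For $D\to KX$ with $X$ self-conjugate, the right side is the product of the two doubly Cabibbo-suppressed rates. A small coherence between the two favored amplitudes is then enough, even after integration over $X$.

iii) *An inclusive channel with three legs of different species.* Here the number of solutions need not be a power of two. Following [16], take a matrix $W$ with diagonal entries $d(s)=d(-s)$. Let its only off-diagonal entries be $W(+++,---)=z$ and its conjugate, with $|z|\le d(+++)$. Transposing leg $\ell$ preserves positivity exactly when $|z|\le d(s^{(\ell)})$, where $s^{(\ell)}$ differs from $+++$ in that leg alone. The three conditions are independent, so this channel can leave 2, 4, 6 or 8 solutions.

iv) *A parent with $\Delta\Gamma=0$.* This is a good approximation for the $B_d$. Label its eigenstates by $\Delta m>0$, and suppose the parameters of the daughters are known. For an exclusive channel, let $a_{1,2}=T(M^0)\pm\rho\,T(\bar M^0)$, regarded as vectors in the flavor space of the daughters. Since $|e_1|=|e_2|$, the rates (15) now determine only

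$$
a_1a_2^\dagger\qquad\text{and}\qquad a_1a_1^\dagger+a_2a_2^\dagger . \tag{18}
$$

If $a_1a_2^\dagger\ne0$, any other solution is $(xa_1,\,a_2/x)$ with $x>0$, up to a common phase. The second matrix in (18) then requires

$$
(x^2-1)\,\big(a_1a_1^\dagger-x^{-2}a_2a_2^\dagger\big)=0 . \tag{19}
$$

If $a_1$ and $a_2$ are linearly independent, this forces $x=1$. All the amplitudes are then determined despite the equal widths, a limit in which they were expected to be ambiguous in [4]. If $a_1$ and $a_2$ are parallel, the only other solution exchanges their norms. This is the usual sign ambiguity of ${\rm Re}\,(qh/pg)$.

As a last example we give the asymmetry that belongs to triple mixing. Keep only the Cabibbo-favored amplitudes $A=A(B_s^0\to\bar D^0\bar K^0)$ and $\bar A=A(\bar B_s^0\to D^0K^0)$, and let both daughters decay semileptonically. Assume no CP violation of kinds i) and ii), so that $|\Lambda|=1$ in (11). With $g_\pm=(e_1\pm e_2)/2$, the amplitudes for $B_s^0\to\ell^-\ell^-$ and $\bar B_s^0\to\ell^+\ell^+$ are proportional to

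$$
g_+^Bg_+^Dg_+^K+\Lambda\,g_-^Bg_-^Dg_-^K\qquad\text{and}\qquad g_+^Bg_+^Dg_+^K+\Lambda^{-1}g_-^Bg_-^Dg_-^K , \tag{20}
$$

with prefactors of equal modulus. Define $\mathcal S_i=\sin(\Delta m_it_i)$ and $\mathcal H_i=\sinh(\Delta\Gamma_it_i/2)$. Then $g_+^*g_-=\frac12e^{-\Gamma t}(\mathcal H+i\mathcal S)$, and the squared moduli of the two expressions in (20) differ by

$$
\Delta_{CP}=\tfrac12\,{\rm Im}\Lambda\;e^{-\Gamma_Bt_B-\Gamma_Dt_D-\Gamma_Kt_K}\big[\mathcal S_B\mathcal S_D\mathcal S_K-\mathcal S_B\mathcal H_D\mathcal H_K-\mathcal H_B\mathcal S_D\mathcal H_K-\mathcal H_B\mathcal H_D\mathcal S_K\big]. \tag{21}
$$

This vanishes if any one of the three mesons fails to mix, and it needs no strong phase. Unlike the corresponding double-mixing asymmetry [8], it survives when all width differences vanish.

The effect is small, since it is proportional to the charm mixing parameters, which are below one percent. We do not claim that it is accessible at present. The suppressed amplitude $B_s^0\to D^0\bar K^0$ adds further terms to the rates. Once it is included, the phase of $\Lambda^2$ can also be written as a product of invariants of orders one and two. By Result 2, the entry $W(+++,---)$ that carries $\Lambda$ can still be separated from the others.

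Within the Weisskopf–Wigner approximation with CPT, these results close the list of types of CP violation in neutral meson cascades. They also tell which decays must be added to an analysis to remove a given sign ambiguity.

**References**

[1] W. F. Palmer and Y. L. Wu, Phys. Lett. B 350, 245 (1995), hep-ph/9501295.

[2] Ya. I. Azimov, Phys. Rev. D 42, 3705 (1990); Ya. I. Azimov and I. Dunietz, Phys. Lett. B 395, 334 (1997).

[3] B. Kayser and L. Stodolsky, hep-ph/9610522; B. Kayser, hep-ph/9709382.

[4] Ya. I. Azimov, Eur. Phys. J. A 4, 21 (1999), hep-ph/9808386.

[5] C. C. Meca and J. P. Silva, Phys. Rev. Lett. 81, 1377 (1998).

[6] A. Amorim, M. G. Santos and J. P. Silva, Phys. Rev. D 59, 056001 (1999), hep-ph/9807364.

[7] F.-S. Yu, D. Wang and H.-n. Li, Phys. Rev. Lett. 119, 181802 (2017).

[8] Y.-F. Shen, W.-J. Song and Q. Qin, arXiv:2301.05848; W.-J. Song, Y.-F. Shen and Q. Qin, arXiv:2403.01904.

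[9] L. Stodolsky, arXiv:1303.2917.

[10] S. Sangiri, arXiv:2603.29976 and arXiv:2606.08787.

[11] M.-D. Choi, Linear Algebra Appl. 10, 285 (1975). For tomography of neutral meson states, see K. Cheng, T. Han, M. Low and T. A. Wu, arXiv:2507.12513.

[12] G. C. Branco, L. Lavoura and J. P. Silva, *CP Violation* (Oxford University Press, 1999).

[13] K. A. Baker and A. F. Pixley, Math. Z. 143, 165 (1975). The function $m$ is a two-level version of the dual discriminator of E. Fried and A. F. Pixley, Acta Sci. Math. (Szeged) 41, 83 (1979).

[14] A. Peres, Phys. Rev. Lett. 77, 1413 (1996); M. Horodecki, P. Horodecki and R. Horodecki, Phys. Lett. A 223, 1 (1996).

[15] R. Augusiak, M. Demianowicz and P. Horodecki, Phys. Rev. A 77, 030301(R) (2008).

[16] W. Dür, J. I. Cirac and R. Tarrach, Phys. Rev. Lett. 83, 3562 (1999).

**Table 1.** The types of CP violation for the four neutral mesons. Here $r_f=qh/pg$. By Result 1 there is no further type.

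| Type | Typical signal | Example | Condition for occurrence |
|---|---|---|---|
| Indirect | $\rho\ne1$ | semileptonic decays | one mixing |
| Direct | $\lvert T_{\bar c}(-s)\rvert\ne\lvert T_c(s)\rvert$ | $B\to K\pi$ | no mixing needed |
| Phase, order 0 | $\arg(\eta_fr_f/\eta_{f'}r_{f'})\ne0$ | two CP eigenstates | no mixing needed |
| Phase, order 1 | $\arg(r_fr_{\bar f})\ne0$, or its analog in production [5,6] | $B_s\to D_s^\mp K^\pm$ | one mixing |
| Phase, order 2 | $\arg\Lambda^2\ne0$, $k=2$ [8] | $B_s\to\rho^0\bar K^0$ | a channel with two or more legs, and selection rules |
| Phase, order 3 | $\arg\Lambda^2\ne0$, $k=3$ | $B_s\to\bar D^0\bar K^0$ | a channel with three or more legs, and selection rules |
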